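\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\newenvironment{demo}[1]{\begin{proof}[\textbf{Proof of #1}]}{\end{proof}}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{\textit{Step #1.}}\ }

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\wt}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\vp}{vp}

\title[Fractional Fokker--Planck equation and Kato's inequality]{Convergence Rates for the Fractional Fokker--Planck Equation from Kato's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

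\begin{abstract}
We give a short proof of Lafleche's theorem on exponential and polynomial convergence to equilibrium, in weighted Lebesgue spaces, for
\[
\partial_t f=\Delta^{\frac\alpha2}f+\divg(Ef),
\]
where $E$ is a confining force of polynomial growth.

The proof rests on Kato's inequality with a remainder term. One choice of the remainder gives decay in $L^1$, and another transfers it to $L^p$. Both rates and the steady state follow, without pointwise lower bounds on solutions, Harris' theorem, couplings, or Nash and Poincar\'e inequalities. We also show that some limiting cases of the original statement must be excluded.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The equation and earlier work}

We study the long time behavior of the solutions of
\begin{equation}\label{FFP}\tag{FFP}
\partial_t f=\Lambda f:=I(f)+\divg(Ef)
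\end{equation}
on $\R^d$. Here $E$ is a confining force and $I$ is the fractional Laplacian of order $\alpha\in(0,2)$,
\[
I(u)(x)=\vp\int\kappa(x-y)\,(u(y)-u(x))\dd y .
\]
We only use that $\kappa$ is even and comparable to $|z|^{-d-\alpha}$. The formal adjoint of $\Lambda$ is $\Lambda^*=I-E\cdot\nabla$.

For $E=x$, exponential convergence was proved by Gentil and Imbert \cite{GI} in relative entropy, and by Tristani \cite{Tri} in spaces with a polynomial weight. General forces of size $|x|^{\gamma-1}$ were treated by Lafleche \cite{Laf}. His proof first establishes a gain of integrability, by a Nash inequality, and a pointwise lower bound on solutions. The steady state is then obtained from a fixed point argument and the Krein--Rutman theorem. The rates come from Harris' theorem \cite{HM} when $\gamma\ge2$ and from a local Poincar\'e inequality when $\gamma<2$.

Two later approaches are close to ours. Ca\~nizo and Mischler \cite{CM} gave simple proofs of the geometric and subgeometric Harris theorems. These give rates in weighted $L^1$ once a positivity or coupling property of the semigroup has been proved; see \cite{Tas} for a recent nonlocal application. Porretta \cite{Por} obtained the weighted $L^1$ rates for \eqref{FFP} by doubling the variables for viscosity solutions of the dual equation. This is an analytic form of the coupling method (see \cite{Maj}), and it is extended to hypoelliptic operators in \cite{PR}. His Theorem~1.2 requires $\gamma>1$ and a one-sided bound on the increments of $E$. Both approaches also apply to local diffusions, which ours does not, but both need a further argument to reach $L^p$.

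We work directly on the equation. If $g$ is a solution and $J$ is an integrable kernel with $0\le J\le\kappa$, then Kato's inequality $\partial_t|g|\le\Lambda|g|$ improves to
\begin{equation}\label{eq:idea}
\partial_t|g|\le\Lambda|g|-\big(J*|g|-|J*g|\big).
\end{equation}
Suppose that $g$ has mass zero, and let $J$ be a small constant on a large ball. The integral of the remainder is then at least $c_R(\int_{B_R}|g|-\int_{B_R^c}|g|)$. Hence, for a weight $w\ge0$ and a constant $M>0$,
\[
\frac{\mathrm d}{\mathrm dt}\int|g|\,(w+M)\le\int|g|\,\big(\Lambda^*w-Mc_R\one_{B_R}+Mc_R\one_{B_R^c}\big).
\]
If $\Lambda^*w\to-\infty$ at infinity, we make the bracket negative everywhere by choosing first the product $Mc_R$ and then $R$. For $\gamma\ge2$ this already gives exponential decay in weighted $L^1$. The analogue of \eqref{eq:idea} for $|g|^p$, with $J$ of large mass near the origin, bounds $L^p$ norms by the $L^1$ norm. For $\gamma<2$ it is enough to truncate the weights at a moving radius.

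\subsection{Main results}

We write $\wt x=\sqrt{1+|x|^2}$, $\|u\|_{L^p(m)}=\|um\|_{L^p}$ and $a\wedge b=\min(a,b)$. The exponent $q\in(1,\infty]$ is the conjugate of $p\in[1,\infty)$, and $B_R$ is the ball of center $0$ and radius $R$. The constants in the decay estimates depend neither on time nor on the solution. Inequalities involving $\nabla E$ hold almost everywhere.

\medskip\noindent\textbf{Hypotheses on $E$.} As in \cite{Laf}, $E$ is locally Lipschitz and, for some $\gamma>2-\alpha$,
\begin{equation}\label{eq:hyp}
|\nabla E|\lesssim\wt x^{\gamma-2},\qquad E\cdot x\gtrsim\wt x^{\gamma-2}|x|^2 .
\end{equation}
The model force is $E=\wt x^{\gamma-2}x$. We set
\[
\beta:=\gamma-2>-\alpha,\qquad b:=(2-\gamma)_+<\alpha,\qquad
\lambda:=\frac{E\cdot x}{\wt x^2},\qquad \varphi_{k,p}:=\frac{\divg E}{q}-k\lambda .
\]
Thus $|E|\lesssim\wt x^{1+\beta_+}$, and $\lambda\gtrsim\wt x^\beta$ for $|x|\ge1$. For $k>0$, let $p_\gamma(k)$ be the supremum of the exponents $p$ such that, for some $c>0$,
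\begin{equation}\label{eq:conf}
\varphi_{k,p}\le-c\,\wt x^\beta\qquad\text{for large }|x| .
\end{equation}
This is the condition that defines $p_\gamma$ in \cite{Laf}. By \eqref{eq:hyp}, $p_\gamma(k)$ is larger than $1$ and nondecreasing in $k$. Since $\varphi_{k,p}$ is affine in $1/q$, \eqref{eq:conf} holds for all $p\in[1,p_\gamma(k))$. For the model force it reads $kq>d+\beta$.

A \emph{weak solution} is a bounded measurable map $f:\R_+\to L^1$ such that
\begin{equation}\label{eq:weak}
\int f(t)\phi=\int f(0)\phi+\int_0^t\!\!\int f\,\Lambda^*\phi\qquad\text{for all }t\ge0,\ \phi\in C_c^\infty .
\end{equation}
A \emph{solution} is a difference of two nonnegative weak solutions of constant mass. The condition on the mass rules out an influx from infinity.

\begin{theorem}\label{th:wp}
Each $f^{\rm in}\in L^1$ is the initial value of a unique solution $S_tf^{\rm in}$. The $S_t$ form a semigroup of positive, mass preserving contractions of $L^1$. There is a unique probability density $F$ such that $\Lambda F=0$.
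\end{theorem}

The semigroup of \cite{Laf} is positive and preserves mass, so $S_t$ and $F$ are the objects studied there. We prove Theorem~\ref{th:wp} so that no result of that paper has to be assumed. The main result is the following.

\begin{theorem}\label{th:cv}
Let $m=\wt x^k$ with $0<k<\alpha\wedge1$, and let $f=S_tf^{\rm in}$ with $\int f^{\rm in}=1$.
\begin{enumerate}
\item[(i)] Let $\gamma\ge2$. Put $p_0=p_\gamma(k)$ if $\gamma>2$, and take any $p_0\in(1,p_\gamma(k))$ if $\gamma=2$. There is $a>0$ such that, for every $p\in[1,p_0)$,
\[
\|f-F\|_{L^p(m)}\lesssim e^{-at}\,\|f^{\rm in}-F\|_{L^p(m)} .
\]
\item[(ii)] Let $2-\alpha<\gamma<2$ and $\bar m=\wt x^{\bar k}$ with $0<\bar k<k$. Then
\[
\|f-F\|_{L^p(\bar m)}\lesssim\wt t^{-\frac{k-\bar k}{2-\gamma}}\,\|f^{\rm in}-F\|_{L^p(m)}
\]
for all $p$ in an interval $[1,p^*)$ with $p^*>1$. More precisely, this holds whenever
\begin{equation}\label{eq:range}
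p<p_\gamma(\bar k),\qquad d/q\le\bar k,\qquad (d-k)(p-1)<\alpha+\gamma-2 .
\end{equation}
\end{enumerate}
\end{theorem}

In both cases $kq>d$, so that $L^p(m)\subset L^1$. This is \cite[Theorem~4]{Laf}. The range \eqref{eq:range} contains the one for which the polynomial rate is proved in \cite[Proposition~6.2]{Laf}, where the exponent of the smaller weight must exceed $2-\gamma$.

The wording of \cite[Theorem~4]{Laf} also admits some limiting cases, which we leave out for the following reasons. The counterexamples are given in Proposition~\ref{prop:sharp} and use the model force.
\begin{itemize}
\item For $\gamma<2$, the estimate is false when $\bar k<d/q$. Hence $p^*$ must depend on $\bar k$, and $\bar k\le0$ (in particular $k=0$) is impossible for $p>1$. For the model force the first condition in \eqref{eq:range} follows from the second. So for $p>1$ close to $1$ we obtain exactly those $\bar k<k$ for which the estimate is true.
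\item For $\gamma=2$, one must have $a\le(k-d/q)_+$. Hence $k=0$ is impossible, and so is $p_0=p_\gamma(k)$. Each $p<p_\gamma(k)$ is still covered by (i).
\item For $\gamma>2$ and $k=0$, no $p$ satisfies \eqref{eq:conf}. The estimate for $p=1$ holds nevertheless, see Remark~\ref{rem:k0}.
\end{itemize}

Several ingredients are borrowed. Our main inequality combines the convexity inequalities of Kato \cite{Kat} and C\'ordoba and C\'ordoba \cite{CC} with the general relative entropy of Michel, Mischler and Perthame \cite{MMP}. The bound on the remainder for $p=1$ is an infinitesimal form of Doeblin's argument, and norms with weight $w+M$ are those of \cite{HM,CM}. Time dependent concave functions of a Lyapunov function appear in \cite{DFG}. A bounded part of $\kappa$ is split off in \cite[Section~4.3]{Laf}, where it serves to prove the pointwise lower bound. Our contribution is to use the remainder in \eqref{eq:idea} in place of both the positivity and the regularization of the semigroup. Beyond elementary analysis, we quote only Friedrichs' commutator lemma and, to construct solutions, It\^o's formula.

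Section~\ref{sec:ineq} contains the main inequality and Section~\ref{sec:wp} constructs the semigroup. Section~\ref{sec:decay} proves the decay in $L^1$, transfers it to $L^p$, and constructs $F$. The two rates are derived in Sections~\ref{sec:poly} and~\ref{sec:exp}. Section~\ref{sec:sharp}, which the proof does not use, treats the excluded cases.

\section{Main inequalities}\label{sec:ineq}

Fix $p\ge1$ and $m=\wt x^k$ with $0<k<\alpha\wedge1$, and set
\[
h:=\frac1m,\qquad V:=(p-1)\Big(\frac{\Lambda h}{h}\Big)_+,\qquad L:=\partial_t+\Lambda^*+V .
\]
For $p=1$ we have $V=0$, and $m$ plays no role.

\subsection{Weight functions}

The first lemma is standard; compare \cite[Proposition~2.2]{Laf}.

\begin{lem}\label{lem:I}
If $-d<\sigma<\alpha$ and $|u|+\wt x^2|\nabla^2u|\le\wt x^\sigma$, then $|I(u)|\le C_\sigma\wt x^{\sigma-\alpha}$.
\end{lem}

\begin{demo}{Lemma~\ref{lem:I}}
For $|z|\le\wt x/2$ we have $|u(x+z)+u(x-z)-2u(x)|\lesssim|z|^2\wt x^{\sigma-2}$. As $\kappa$ is even, these jumps contribute $O(\wt x^{\sigma-\alpha})$. For $|y-x|>\wt x/2$ we have $\wt x+\wt y\le5|y-x|$. So the other jumps contribute at most a constant times
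\[
\int\frac{\wt x^\sigma+\wt y^\sigma}{(\wt x+\wt y)^{d+\alpha}}\dd y\lesssim\wt x^{\sigma-\alpha},
\]
as one sees by splitting the integral at $|y|=\wt x$.
\end{demo}

The lemma applies to $h$, because $k<1\le d$. Therefore
\begin{equation}\label{eq:V}
0\le V\le C\wt x^{-\alpha}+(p-1)(\divg E-k\lambda)_+\lesssim\wt x^\beta .
\end{equation}

\begin{lem}\label{lem:lyap}
Let $0<i<\alpha$ and $p<p_\gamma(i/p+k/q)$, which always holds for $p=1$. Then there is $c>0$ such that $L\wt x^i\le-c\wt x^{i+\beta}$ for large $|x|$.
\end{lem}

\begin{demo}{Lemma~\ref{lem:lyap}}
By Lemma~\ref{lem:I} and \eqref{eq:V},
\[
\wt x^{-i}L\wt x^i\le C\wt x^{-\alpha}+\max\big(-i\lambda,\ p\,\varphi_{i/p+k/q,\,p}\big).
\]
We conclude by \eqref{eq:conf}, since $\beta>-\alpha$.
\end{demo}

To truncate these weights, fix a smooth concave function $H$ on $\R_+$ that equals $s$ for $s\le1/2$ and is constant for $s\ge1$. It satisfies
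\[
s\wedge\tfrac12\le H\le s\wedge1,\qquad0\le H'\le1,\qquad0\le H-sH'\le s,\qquad1-H'\le2H .
\]
Given $\eps>0$, the radius of truncation solves $r'=\eps r^{1-b}$ with $r(0)=1$, that is,
\begin{equation}\label{eq:r}
r(t)=e^{\eps t}\quad\text{if }\gamma\ge2,\qquad r(t)=(1+b\eps t)^{1/b}\quad\text{if }\gamma<2 .
\end{equation}
In both cases $r^{-\sigma}$ is integrable on $\R_+$ for every $\sigma>b$.

\begin{lem}\label{lem:trunc}
Let $0\le j<\ell<\alpha$ and $T>0$. For $t\in[0,T]$ define
\[
\theta:=r(T-t)^{j-\ell},\qquad s:=\theta\,\wt x^{\ell-j},\qquad\phi:=\wt x^jH(s).
\]
Then $\phi\ge\theta/2$, $\phi(T)\ge\wt x^j/2$, $\phi(0)\le\wt x^j\big(1\wedge\frac{\wt x}{r(T)}\big)^{\ell-j}$, and
\begin{equation}\label{eq:trunc}
L\phi\le\big(H(s)-sH'(s)\big)\,L\wt x^j+\theta H'(s)\,\big(L\wt x^\ell+2\eps\wt x^{\ell-b}\big).
\end{equation}
\end{lem}

\begin{demo}{Lemma~\ref{lem:trunc}}
The bounds on $\phi$ follow from those on $H$. Let $s_0$ be the value of $s$ at a point $(t_0,x_0)$. By concavity,
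\[
\phi\le\big(H(s_0)-s_0H'(s_0)\big)\wt x^j+H'(s_0)\,\theta\wt x^\ell
\]
everywhere. At $(t_0,x_0)$ the two sides and their first derivatives agree. As $\kappa\ge0$, applying $L$ at that point preserves the inequality. Finally, $\theta'=(\ell-j)\,\eps\,r(T-t)^{-b}\theta$ with $\ell-j<2$, and $\wt x\le r(T-t)$ wherever $H'(s)\ne0$.
\end{demo}

\subsection{Kato's inequality with a remainder}

To keep all integrals finite, we replace $|v|^p$ by the convex Lipschitz function
\[
\Phi(v):=\int_0^{|v|}p\,(\tau\wedge n)^{p-1}\dd\tau ,
\]
which increases to $|v|^p$ as $n\to\infty$. With $\Phi'(0):=0$, it satisfies $0\le v\Phi'-\Phi\le(p-1)\Phi$. Put $G(u,w):=w\,\Phi(u/w)$ for $w>0$. Let $J\ne0$ be even, bounded and compactly supported, with $0\le J\le\kappa$. To $g\in L^1$ we associate
\[
U:=G(g,h),\qquad D:=J*U-G(J*g,J*h).
\]
For $p=1$ these are $U=|g|$ and $D=J*|g|-|J*g|$. In general $U\le C_n|g|$, and $U$ increases to $|g|^pm^{p-1}$ as $n\to\infty$. By convexity,
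\begin{equation}\label{eq:support}
G(u,w)\ge\Phi'(v)\,u+\big(\Phi(v)-v\Phi'(v)\big)\,w\qquad\text{for all }v\in\R,
\end{equation}
with equality for $v=u/w$. Thus $G$ is a supremum of linear functions, and so $D\ge0$.

\begin{prop}\label{prop:kato}
For every weak solution $g$ and every $\phi\ge0$ in $C_c^\infty([0,T]\times\R^d)$,
\begin{equation}\label{eq:kato}
\int U(T)\phi(T)+\int_0^T\!\!\int D\phi\ \le\ \int U(0)\phi(0)+\int_0^T\!\!\int U\,L\phi .
\end{equation}
\end{prop}

\begin{demo}{Proposition~\ref{prop:kato}}
Let $\eta_\delta$ be a standard mollifier in $x$. The function $g_\delta:=\eta_\delta*g$ is locally Lipschitz in $(t,x)$, has bounded derivatives in $x$, and solves
\[
\partial_tg_\delta=\Lambda g_\delta+e_\delta,\qquad e_\delta:=\eta_\delta*\divg(Eg)-\divg(Eg_\delta).
\]
Friedrichs' lemma \cite[Lemma~II.1]{DL} states that $e_\delta\to0$ in $L^1(0,T;L^1_{\rm loc})$ whenever $E\in W^{1,\infty}_{\rm loc}$ and $g\in L^\infty(0,T;L^1_{\rm loc})$.

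Let $U_\delta$ and $D_\delta$ be associated to $g_\delta$. Put $v=g_\delta/h$, $\xi=\Phi'(v)$ and $\zeta=\Phi(v)-v\Phi'(v)$. Then $U_\delta=\xi g_\delta+\zeta h$, and the chain rule gives, almost everywhere,
\[
\partial_tU_\delta=\xi\,\partial_tg_\delta,\qquad\divg(EU_\delta)=\xi\divg(Eg_\delta)+\zeta\divg(Eh).
\]
For the nonlocal term, fix $(t,x)$ and let $I_N$ be the operator with kernel $\kappa\wedge N$, where $N\ge\|J\|_{L^\infty}$. By \eqref{eq:support}, the function $W:=U_\delta-\xi(x)g_\delta-\zeta(x)h$ is nonnegative and vanishes at $x$. Hence $I_N(W)(x)\ge J*W(x)\ge D_\delta(x)$, where the last step is \eqref{eq:support} again. This means that
\[
\xi I_N(g_\delta)+\zeta I_N(h)+D_\delta\le I_N(U_\delta).
\]
As $N\to\infty$, the left side converges uniformly and the right side converges as a distribution. Together with the chain rule, this gives
\[
\partial_tU_\delta+D_\delta\le\Lambda U_\delta-\zeta\Lambda h+\xi e_\delta\le\Lambda U_\delta+VU_\delta+C_n|e_\delta| ,
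\]
because $0\le-\zeta\le(p-1)U_\delta/h$. We test against $\phi$ and let $\delta\to0$. Since $G$ is uniformly Lipschitz in its first variable, $U_\delta(t)\to U(t)$ and $D_\delta(t)\to D(t)$ in $L^1$ for every $t$, with bounded norms. This yields \eqref{eq:kato}.
\end{demo}

The next lemma contains our two choices of $J$. The first uses that $\kappa$ is bounded below on balls, and the second that $\kappa$ is not integrable.

\begin{lem}\label{lem:D}
Let $R>0$.
\begin{enumerate}
\item[(a)] Let $p=1$. There are $J$ and $c_R>0$ such that, for all $g\in L^1$ of mass zero,
\[
\int D\ge c_R\Big(\int_{B_R}|g|-\int_{B_R^c}|g|\Big).
\]
\item[(b)] Let $p\ge1$ and $A>0$. There are $J$ and $C$, independent of $n$, such that for all $g\in L^1$,
\[
\int D\ge A\int_{B_R}U-C\,\|g\|_{L^1}^p .
\]
\end{enumerate}
\end{lem}

\begin{demo}{Lemma~\ref{lem:D}}
(a) Take $J=c\one_{B_{R+1}}$, with $c>0$ so small that $J\le\kappa$. For $x\in B_1$, the ball $Q=x+B_{R+1}$ contains $B_R$. Since $\int_Qg=-\int_{Q^c}g$,
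\[
D(x)=c\int_Q|g|-c\,\Big|\int_{Q^c}g\Big|\ge c\int_{B_R}|g|-c\int_{B_R^c}|g| .
\]
Integrate over $B_1$, and use $D\ge0$ elsewhere.

(b) Take $J=(\kappa\wedge N)\one_{B_1}$, with $N$ so large that $\int J\ge A$. Then $\int_{B_{R+1}}J*U\ge A\int_{B_R}U$. On $B_{R+1}$ the function $J*h$ is bounded below, so that
\[
G(J*g,J*h)\le|J*g|^p\,(J*h)^{1-p}\le C\,\|g\|_{L^1}^p .
\]
Integrate $D$ over $B_{R+1}$, and use $D\ge0$ elsewhere.
\end{demo}

\section{Well-posedness}\label{sec:wp}

In this section we construct $S_t$ and extend \eqref{eq:kato} to growing weights. Let $\chi$ be smooth and radially nonincreasing with $\one_{B_1}\le\chi\le\one_{B_2}$, and let $\chi_N=\chi(\cdot/N)$. Then $|I(\chi_N)|\lesssim N^{-\alpha}$ and $E\cdot\nabla\chi_N\le0$.

\begin{demo}{Theorem~\ref{th:wp}, the semigroup}
\step{1. Existence} It suffices to treat a probability density $f^{\rm in}$. Let $Z$ be the L\'evy process with generator $I$, and consider
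\[
X_t=X_0-\int_0^tE(X_\tau)\dd\tau+Z_t .
\]
Each path of $Z$ is locally bounded, and for a fixed path this is an ordinary differential equation for $X-Z$. Its solutions are global. Indeed, $E$ is Lipschitz if $\beta\le0$, while for $\beta>0$
\[
\tfrac12\tfrac{\mathrm d}{\mathrm dt}|X-Z|^2\le-c\,|X|^{2+\beta}+C\,|Z|\wt X^{1+\beta}
\]
is bounded above on bounded time intervals. By Gr\"onwall's lemma, the restriction of $X_0\mapsto X_t$ to any ball has a Lipschitz inverse. So preimages of null sets are null. Hence, if $X_0$ is independent of $Z$ and has density $f^{\rm in}$, then $X_t$ has a density $f(t)$. By It\^o's formula \cite[Section~4.4]{App}, $\phi(X_t)-\int_0^t\Lambda^*\phi(X_\tau)\dd\tau$ is a martingale for $\phi\in C_c^\infty$. Taking expectations gives \eqref{eq:weak}.

\step{2. Uniqueness} Let $g=f_1-f_2$ with $g(0)=0$, where $f_1,f_2\ge0$ are weak solutions of constant mass. Put $f=f_1+f_2\ge|g|$. Since $\Lambda^*\chi_N\ge-CN^{-\alpha}$, inequality \eqref{eq:kato} with $p=1$ gives, as $N\to\infty$,
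\[
\int|g(T)|\chi_N\le\int_0^T\!\!\int f\,\Lambda^*\chi_N+o(1)=\int\big(f(T)-f(0)\big)\chi_N+o(1)\longrightarrow0 .
\]
Thus $g=0$. It follows that $S_t$ is a linear semigroup. It is positive and preserves mass by Step~1, so it is a contraction of $L^1$.
\end{demo}

\begin{lem}\label{lem:mom}
Let $g$ be a solution with $g(0)$ compactly supported, and let $0<\ell<\alpha$. Then
\begin{equation}\label{eq:mom}
\sup_{t\le T}\int|g(t)|\wt x^\ell+\int_0^T\!\!\int|g|\wt x^{\ell+\beta}<\infty .
\end{equation}
Moreover, \eqref{eq:kato} holds for every smooth $\phi\ge0$ on $[0,T]\times\R^d$ such that
\begin{equation}\label{eq:adm}
\phi+|\partial_t\phi|+\wt x|\nabla\phi|+\wt x^2|\nabla^2\phi|\le C\wt x^\ell .
\end{equation}
\end{lem}

\begin{demo}{Lemma~\ref{lem:mom}}
Let $f=S_t|g(0)|\ge|g|$. As its mass is constant, \eqref{eq:weak} holds for the function $w_N=NH(\wt x^\ell/N)$, which is constant outside a ball. By concavity and Lemma~\ref{lem:lyap} with $p=1$,
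\[
\Lambda^*w_N\le H'(\wt x^\ell/N)\,\Lambda^*\wt x^\ell\le C-c\,H'(\wt x^\ell/N)\,\wt x^{\ell+\beta}.
\]
Fatou's lemma then gives \eqref{eq:mom}. Next, apply \eqref{eq:kato} to $\chi_N\phi$. We have $L(\chi_N\phi)\to L\phi$ pointwise, and $|L(\chi_N\phi)|\le C\wt x^{\ell+\beta_+}$ uniformly in $N\ge1$, by Lemma~\ref{lem:I} and \eqref{eq:V}. Since $U\le C_n|g|$, we conclude by \eqref{eq:mom} and dominated convergence.
\end{demo}

All the weights used below satisfy \eqref{eq:adm}.

\section{Decay estimates and the steady state}\label{sec:decay}

\subsection{Decay in $L^1$}

The following estimate covers strong and weak confinement at once.

\begin{prop}\label{prop:L1}
Let $b<\ell<\alpha$. There is $\eps>0$ such that, with $r$ given by \eqref{eq:r}, every solution $g$ of mass zero satisfies
\begin{equation}\label{eq:L1}
\|g(T)\|_{L^1}\lesssim\int|g(0)|\,\Big(1\wedge\frac{\wt x}{r(T)}\Big)^{\ell}.
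\end{equation}
In particular, if $d/q<k\le\ell$, then
\begin{equation}\label{eq:L1Lp}
\|g(T)\|_{L^1}\lesssim r(T)^{-(k-d/q)}\,\|g(0)\|_{L^p(m)} .
\end{equation}
\end{prop}

\begin{demo}{Proposition~\ref{prop:L1}}
To prove \eqref{eq:L1} we use Section~\ref{sec:ineq} with $p=1$. By density we may assume that $g(0)$ has compact support. Since $\ell>b$, Lemma~\ref{lem:lyap} gives $c>0$ such that $\Lambda^*\wt x^\ell+c\wt x^{\ell-b}\to-\infty$ at infinity. We can therefore choose $A>0$, and then $R$, such that
\begin{equation}\label{eq:AR}
\Lambda^*\wt x^\ell+c\wt x^{\ell-b}\le A\one_{B_R}-3A\one_{B_R^c}.
\end{equation}
Take $J$ and $c_R$ from Lemma~\ref{lem:D}(a), and put $M=2A/c_R$ and $2\eps=c\wedge(A/M)$.

Let $\theta$ and $s$ be as in Lemma~\ref{lem:trunc} with $j=0$, and consider the weight $\psi:=H(s)+M\theta$. We have $L1=0$ and $M\theta'\le2\eps M\theta\le A\theta$. So \eqref{eq:trunc} and \eqref{eq:AR} give
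\[
L\psi\le A\theta\,\big(H'(s)(\one_{B_R}-3\one_{B_R^c})+1\big).
\]
Since $D\ge0$ and $\psi\ge M\theta$, Lemma~\ref{lem:D}(a) gives
\[
\int D\psi\ge2A\theta\int|g|\,(\one_{B_R}-\one_{B_R^c}).
\]
Subtracting, and using $0\le1-H'(s)\le2\psi$, we get
\[
\int|g|\,L\psi-\int D\psi\le3A\theta\int_{B_R^c}|g|\,\big(1-H'(s)\big)\le6A\theta\int|g|\,\psi .
\]
By \eqref{eq:kato} on $[0,t]$, the function $Y=\int|g|\psi$ satisfies $Y(t)\le Y(0)+6A\int_0^t\theta Y$. Now $\int_0^T\theta\le\int_0^\infty r^{-\ell}<\infty$, so Gr\"onwall's lemma gives $Y(T)\lesssim Y(0)$ uniformly in $T$. This proves \eqref{eq:L1}, because $\psi(T)\ge1/2$ and $\psi(0)\le(1+M)\big(1\wedge\frac{\wt x}{r(T)}\big)^\ell$.

Finally, for $k\le\ell$ we have $\big(1\wedge\frac{\wt x}{r}\big)^\ell\le m\,\max(\wt x,r)^{-k}$. If $kq>d$, the $L^q$ norm of the last factor is $O(r^{d/q-k})$. H\"older's inequality gives \eqref{eq:L1Lp}.
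\end{demo}

\begin{rem}\label{rem:k0}
For $\gamma>2$ no weight is needed. If $0<\sigma<1\wedge\beta$, the bounded function $w=2-\wt x^{-\sigma}$ satisfies $\Lambda^*w\to-\infty$ by Lemma~\ref{lem:I}. Choose $A$ and $R$ with $\Lambda^*w\le A\one_{B_R}-3A\one_{B_R^c}$, and put $M=2A/c_R$ and $a=A/(M+2)$. Then \eqref{eq:kato} with the weight $e^{at}(w+M)$, together with Lemma~\ref{lem:D}(a), gives $\|g(t)\|_{L^1}\le2e^{-at}\|g(0)\|_{L^1}$.
\end{rem}

\subsection{From $L^1$ to $L^p$}

\begin{prop}\label{prop:Lp}
Let $\phi$ be smooth and satisfy \eqref{eq:adm}. Suppose that, for a continuous function $\theta>0$ on $[0,T]$ and some $A,R>0$,
\begin{equation}\label{eq:super}
\phi\ge\theta/2,\qquad L\phi\le A\theta\one_{B_R}.
\end{equation}
Then every solution $g$ satisfies
\[
\int|g(T)|^pm^{p-1}\phi(T)\le\int|g(0)|^pm^{p-1}\phi(0)+C\int_0^T\theta\,\|g\|_{L^1}^p\dd t ,
\]
where $C$ depends on $\phi$, $\theta$ and $T$ only through $A$ and $R$.
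\end{prop}

\begin{demo}{Proposition~\ref{prop:Lp}}
Lemma~\ref{lem:D}(b), with $2A$ in place of $A$, gives
\[
\int U\,L\phi-\int D\phi\le A\theta\int_{B_R}U-\frac\theta2\int D\le C\theta\,\|g\|_{L^1}^p .
\]
If $g(0)$ has compact support, insert this in \eqref{eq:kato} and let $n\to\infty$. In general, apply the result to $g(0)\one_{B_N}$, and use the $L^1$ contraction and Fatou's lemma.
\end{demo}

\subsection{Existence and uniqueness of the steady state}

\begin{demo}{Theorem~\ref{th:wp}, the steady state}
Let $\rho$ be a compactly supported probability density and let $b<\ell<\alpha$. For $\tau\in[0,1]$, apply \eqref{eq:L1} to the datum $S_\tau\rho-\rho$. By \eqref{eq:mom},
\[
\|S_{t+\tau}\rho-S_t\rho\|_{L^1}\le C_\rho\,r(t)^{-\ell}.
\]
The right side is summable over integers $t$. Hence $S_t\rho$ converges in $L^1$ to a probability density $F$. It satisfies $S_tF=F$, so $\Lambda F=0$ by \eqref{eq:weak}. The difference of two stationary probability densities is a stationary solution of mass zero. It vanishes, since the right side of \eqref{eq:L1} tends to $0$ by dominated convergence.
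\end{demo}

\section{Polynomial convergence for $\gamma\in(2-\alpha,2)$}\label{sec:poly}

\begin{demo}{Theorem~\ref{th:cv}(ii)}
Let $g=f-F$. Here $b=-\beta>0$, and $r(t)$ is comparable to $\wt t^{1/b}$ for every $\eps>0$. So \eqref{eq:L1Lp} holds for every $\eps$. Put
\[
\sigma:=p(k-\bar k),\qquad j:=k-\sigma=p\,(\bar k-k/q).
\]
Then $m^{p-1}\wt x^j=\bar m^p$. We have $j>0$, because $\bar k>0$, $\bar k\ge d/q$ and $k<d$. By \eqref{eq:range} we can choose $\ell\in(k,\alpha)$ with $\ell-(d-k)(p-1)>b$.

Since $j/p+k/q=\bar k$ and $p<p_\gamma(\bar k)$, Lemma~\ref{lem:lyap} applies to $i=j$ and to $i=\ell$. So for small $\eps$, both $L\wt x^j$ and $L\wt x^\ell+2\eps\wt x^{\ell-b}$ are negative outside a ball $B_R$. They are bounded on $B_R$.

Take $\phi$ and $\theta$ from Lemma~\ref{lem:trunc}. On $B_R$ we have $0\le H-sH'\le s\lesssim\theta$. Hence \eqref{eq:trunc} implies \eqref{eq:super}, with $A$ and $R$ independent of $T$. Moreover, $\phi(T)\ge\wt x^j/2$, and $\phi(0)\le m\,r(T)^{-\sigma}$ because $\ell-j\ge\sigma$. Proposition~\ref{prop:Lp} and \eqref{eq:L1Lp} give
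\[
\|g(T)\|_{L^p(\bar m)}^p\lesssim\Big(r(T)^{-\sigma}+\int_0^Tr(T-t)^{-\mu}\,r(t)^{-\nu}\dd t\Big)\,\|g(0)\|_{L^p(m)}^p ,
\]
where $\mu=\ell-j$ and $\nu=p(k-d/q)$. These exponents satisfy
\[
\mu\ge\sigma,\qquad\nu\ge\sigma,\qquad\mu+\nu-\sigma=\ell-(d-k)(p-1)>b .
\]
One of $t$ and $T-t$ is at least $T/2$, so the integrand is at most
\[
r(T/2)^{-\sigma}\ r\big(t\wedge(T-t)\big)^{-(\mu+\nu-\sigma)} .
\]
The integral of the second factor is bounded uniformly in $T$. The bracket is therefore $O(\wt T^{-\sigma/b})$, and we conclude by taking $p$-th roots.
\end{demo}

\section{Exponential convergence for $\gamma\ge2$}\label{sec:exp}

\begin{demo}{Theorem~\ref{th:cv}(i)}
\step{1. Condition \eqref{eq:conf} implies $kq>d+\beta$} We may assume $p>1$. The function $\divg(Em^{-q})=q\,\varphi_{k,p}\,m^{-q}$ has a nonnegative integral on every $B_N$, because $E\cdot x\ge0$. By \eqref{eq:conf} it is at most $-c\wt x^{\beta-kq}$ for large $|x|$. So $\wt x^{\beta-kq}$ is integrable, as claimed.

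\step{2. Choice of $a$} Fix $\ell\in(k,\alpha)$ and take $\eps$ from Proposition~\ref{prop:L1}. We choose $a>0$ such that, for every $p\in[1,p_0)$,
\begin{equation}\label{eq:a}
a<\eps\,(k-d/q)\qquad\text{and}\qquad Lm+pa\,m\le0\quad\text{for large }|x| .
\end{equation}
This is possible by Step~1 and Lemma~\ref{lem:lyap} with $i=k$. Indeed, if $\gamma>2$, then $Lm/m\to-\infty$ and any $a<\eps k\beta/(d+\beta)$ works. If $\gamma=2$, a small $a$ works for $p=p_0$, and both conditions become weaker when $p$ decreases.

\step{3. Conclusion} By \eqref{eq:a}, the functions $\theta=e^{pat}$ and $\phi=\theta m$ satisfy \eqref{eq:super}, with $A$ and $R$ independent of $T$. For $g=f-F$, Proposition~\ref{prop:Lp} and \eqref{eq:L1Lp} give
\[
e^{paT}\|g(T)\|_{L^p(m)}^p\le\Big(1+C\int_0^\infty e^{p(a-\eps(k-d/q))t}\dd t\Big)\,\|g(0)\|_{L^p(m)}^p .
\]
The integral is finite by \eqref{eq:a}.
\end{demo}

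\section{The excluded cases}\label{sec:sharp}

The restrictions discussed after Theorem~\ref{th:cv} come from the time that distant mass needs to reach the origin.

\begin{prop}\label{prop:sharp}
Let $E=\wt x^{\gamma-2}x$ with $2-\alpha<\gamma\le2$. Let $p\ge1$, $k\ge0$, $\bar k\in\R$ and $\delta=(k-d/q)_+$. Suppose that
\[
\|S_tu\|_{L^p(\wt x^{\bar k})}\le\omega(t)\,\|u\|_{L^p(\wt x^k)}
\]
for all $u\in C_c^\infty$ of mass zero. Then, for large $t$, we have $\omega(t)\gtrsim t^{-\delta/(2-\gamma)}$ if $\gamma<2$, and $\omega(t)\gtrsim e^{-\delta t}$ if $\gamma=2$.
\end{prop}

Take $f^{\rm in}=F+u$. The polynomial estimate with $\bar k<k$ then forces $k-\bar k\le\delta$, that is, $\bar k\ge d/q$. The exponential estimate for $\gamma=2$ forces $a\le\delta$.

\begin{demo}{Proposition~\ref{prop:sharp}}
Let $\rho$ be a smooth probability density supported in $\{2\le|x|\le3\}$. For $N\ge1$ put $\rho_N=N^{-d}\rho(\cdot/N)$ and $u=\rho-\rho_N$. Then $\|u\|_{L^p(\wt x^k)}\lesssim N^\delta$. Since $S_t\rho\to F$, there is $K\ge1$ such that $\int_{B_K}S_t\rho\ge3/4$ for large $t$. We now choose $N=N(t)$ such that $\int_{B_K}S_t\rho_N\le1/2$.

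If $\gamma<2$, then $|\Lambda^*\chi_N|\le CN^{-b}$, so $\int\chi_NS_t\rho_N\le CtN^{-b}$. We take $N=(2Ct)^{1/b}$, which exceeds $K$ for large $t$.

If $\gamma=2$, we take $N=Ke^t$ and apply \eqref{eq:kato} with $p=1$ to $\phi(\tau,x)=\chi_K(e^{\tau-t}x)$ on $[0,t]$. Here $\phi(0)=\chi_N$ and $L\phi=I(\phi)\lesssim(Ke^{t-\tau})^{-\alpha}$. Hence $\int\chi_KS_t\rho_N\lesssim K^{-\alpha}$, which gives the bound $1/2$ if $K$ was chosen large enough.

In both cases $\int_{B_K}S_tu\ge1/4$. Therefore $1\lesssim\|S_tu\|_{L^p(\wt x^{\bar k})}\lesssim\omega(t)N^\delta$.
\end{demo}

\renewcommand{\refname}{Bibliography}
\begin{thebibliography}{99}

\bibitem{App} D.~Applebaum. \emph{L\'evy Processes and Stochastic Calculus}. Second edition, Cambridge University Press, 2009.

\bibitem{CM} J.~A. Ca\~nizo and S.~Mischler. Harris-type results on geometric and subgeometric convergence to equilibrium for stochastic semigroups. \emph{J. Funct. Anal.}, 284, 2023. arXiv:2110.09650.

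\bibitem{CC} A.~C\'ordoba and D.~C\'ordoba. A pointwise estimate for fractionary derivatives with applications to partial differential equations. \emph{Proc. Natl. Acad. Sci. USA}, 100:15316--15317, 2003.

\bibitem{DL} R.~J. DiPerna and P.-L. Lions. Ordinary differential equations, transport theory and Sobolev spaces. \emph{Invent. Math.}, 98:511--547, 1989.

\bibitem{DFG} R.~Douc, G.~Fort and A.~Guillin. Subgeometric rates of convergence of $f$-ergodic strong Markov processes. \emph{Stochastic Process. Appl.}, 119:897--923, 2009.

\bibitem{GI} I.~Gentil and C.~Imbert. The L\'evy--Fokker--Planck equation: $\Phi$-entropies and convergence to equilibrium. \emph{Asymptot. Anal.}, 59:125--138, 2008.

\bibitem{HM} M.~Hairer and J.~C. Mattingly. Yet another look at Harris' ergodic theorem for Markov chains. In \emph{Seminar on Stochastic Analysis, Random Fields and Applications VI}, pages 109--117. Birkh\"auser, 2011.

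\bibitem{Kat} T.~Kato. Schr\"odinger operators with singular potentials. \emph{Israel J. Math.}, 13:135--148, 1972.

\bibitem{Laf} L.~Lafleche. Fractional Fokker--Planck equation with general confinement force. \emph{SIAM J. Math. Anal.}, 52:164--196, 2020. Statements and numbering refer to arXiv:1803.02672.

\bibitem{Maj} M.~B. Majka. Coupling and exponential ergodicity for stochastic differential equations driven by L\'evy processes. \emph{Stochastic Process. Appl.}, 127, 2017. arXiv:1509.08816.

\bibitem{MMP} P.~Michel, S.~Mischler and B.~Perthame. General relative entropy inequality: an illustration on growth models. \emph{J. Math. Pures Appl.}, 84:1235--1260, 2005.

\bibitem{Por} A.~Porretta. Decay rates of convergence for Fokker--Planck equations with confining drift. \emph{Adv. Math.}, 436, 2024. Numbering refers to arXiv:2210.11090.

\bibitem{PR} A.~Porretta and D.~F. Redaelli. Hypocoercivity estimates via maximum principle in short and long time scales. arXiv:2611.26851, 2026.

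\bibitem{Tas} N.~Tassi. Time asymptotics and scaling limits for a nonlocal Fokker--Planck equation with heavy-tailed kernel. arXiv:2602.00375, 2026.

\bibitem{Tri} I.~Tristani. Fractional Fokker--Planck equation. \emph{Commun. Math. Sci.}, 13:1243--1260, 2015.

\end{thebibliography}

\end{document}
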